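# Planar Functions, Bent Functions and Secant Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function mapping $\mathrm{GF}(q)^r$ to itself is planar if all its nonzero components are bent. The Dembowski–Ostrom conjecture says that in characteristic $p\ge5$ every such function is quadratic. This is proved here, in every dimension $r$ and for all sufficiently large $p$, for homogeneous functions of bounded algebraic complexity. Over $\mathrm{GF}(p^k)$ the result covers, uniformly in $k$, all homogeneous functions given by a formula of bounded length. Over a prime field it is enough that a fixed positive proportion of the values satisfy algebraic equations of bounded degree. In particular, exponents of the kind used in the nonquadratic bent binomial of Helleseth and Kholosha never give a nonquadratic planar function in large characteristic.

**Keywords:** Dembowski–Ostrom conjecture, $p$-ary bent function, planar function, secant line, Walsh transform.

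## 1 Introduction

Dembowski and Ostrom in [1] introduced planar functions and asked whether all of them are quadratic, up to affine terms. Counterexamples in characteristic three were found by Coulter and Matthews [2] and, in a special case, by Helleseth and Sandberg [3]. For $p\ge5$ the question is open. It has a positive answer over $\mathrm{GF}(p)$ [4, 5, 6] and, by a theorem of Feng [7], for homogeneous functions over $\mathrm{GF}(p^2)$. For monomials over $\mathrm{GF}(p^n)$ it is settled when $n\le4$, when $n$ is a power of two and $p>5$ (see [8] and the references there), and when the exponent is small compared with $p^n$ [9]. Partial results for polynomials of small degree are in [10]. In this paper, we treat homogeneous functions in any dimension. They may have poles or be made of several algebraic branches.

Let $p$ be an odd prime, $q=p^k$, $n=rk$ and $\omega=e^{2\pi i/p}$, and let $\mathrm{Tr}_k$ be the absolute trace of $\mathrm{GF}(q)$. The *Walsh transform* of a function $f$ mapping $\mathrm{GF}(q)^r$ to $\mathrm{GF}(p)$ is

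$$S_f(u)=\sum_{x\in\mathrm{GF}(q)^r}\omega^{f(x)-\mathrm{Tr}_k(u\cdot x)}\ ,$$

and $f$ is *bent* if $|S_f(u)|^2=p^n$ for all $u$. By Kumar, Scholtz and Welch [11], every Walsh coefficient of a bent function has the form

$$\pm g^n\omega^j\ ,\qquad\text{where } g=\sum_{c\in\mathrm{GF}(p)}\omega^{c^2}\ . \tag{1}$$

A function $F$ mapping $\mathrm{GF}(q)^r$ to itself is *planar* if $F(x+e)-F(x)$ is a permutation for every $e\ne0$. Equivalently, $\mathrm{Tr}_k(v\cdot F(x))$ is bent for every $v\neq0$. We call $F$ *homogeneous* if $F(cx)=c^2F(x)$ for all $c\in\mathrm{GF}(q)$, and *quadratic* if its coordinates are quadratic forms over $\mathrm{GF}(q)$. Every known planar function is equivalent to one that is homogeneous over its prime field (see [7]).

A single bent function can be homogeneous and have a short formula without being quadratic, however large $p$ is.

**Theorem 1 ([12]).** *Let $d=q^3+q^2-q+1$. The function $\mathrm{Tr}_{4k}(x^d+x^2)$ on $\mathrm{GF}(q^4)$ is bent.*

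Helleseth and Kholosha went on to study these binomials with arbitrary coefficients in [13]. For $x\ne0$ we have $x^d=x\,x^{q^2}x^{q^3}/x^q$. Thus, $x^d$ is a homogeneous rational map in four coordinates over $\mathrm{GF}(q)$, and its degree does not depend on $q$. Maps of this kind are natural candidates for a counterexample in every characteristic.

We show that they give none. Fix $r$ and $M$, and let $p$ be large. Theorem 2 says that a homogeneous planar function on $\mathrm{GF}(q)^r$ is quadratic if its graph is defined by a formula of length at most $M$. For $q=p$, it says that the same holds if the function satisfies algebraic equations of degree at most $M$ on at least $p^r/M$ points, with no assumption on its other values. This does not settle the whole conjecture: homogeneity and the bound on complexity are assumed, and the lower bound on $p$ is not explicit.

In Section 2, we derive from (1) that a prescribed part of every secant of the graph lies in one well-distributed set of density $1/2$. In Section 3, we prove a statement about complex varieties that makes this impossible for a nonquadratic function. The two are combined in Section 4. The use of Galois conjugates of Walsh coefficients goes back to the work on small dimensions (see [6, 7]). Deforming curves inside a covering is a standard technique (see [14]). The passage to characteristic zero follows Tao [15], whose regularity lemma we also use.

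## 2 Secants of the Graph of a Planar Function

Let $p\ge5$, $N=p^n$, $V=U=\mathrm{GF}(q)^r$ and $G=V\times U$. Let $X\subset G$ be the graph of a planar function $F$. Then every nonzero element of $G$ is a difference of two points of $X$ in at most one way, and in exactly one way if it is not in $\{0\}\times U$.

Throughout the paper, $t$ stands for $1-s$. Call $s\in\mathrm{GF}(p)$ *admissible* if $-st$ is a nonzero square in $\mathrm{GF}(p)$. There are $h=(p-3)/2$ admissible elements.

**Lemma 1.** *There is a function $\kappa:G\to\{0,1,-1\}$, vanishing exactly on $X$, with the following properties.*

*(i) For admissible $s$, every $z\in G$ has exactly $1+\kappa(z)$ representations $z=sa+tb$ with $a,b\in X$. If $a\ne b$ then $\kappa(sa+tb)=1$.*

*(ii) $\sum_z\kappa(z)=0$, and $\sum_z\kappa(z)\kappa(z+(0,e))=-N$ for every nonzero $e\in U$.*

*Proof.* For $st\neq 0$, let $R_s(z)$ be the number of representations $z=sa+tb$. For $\chi=(u,v)\in G$, put $\hat X(\chi)=\sum_x\omega^{\mathrm{Tr}_k(u\cdot x+v\cdot F(x))}$. The Fourier transform of $R_s$ is $\hat X(s\chi)\hat X(t\chi)$.

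If $v\ne0$ then $\hat X(\chi)=\pm g^n\omega^j$ by (1). The automorphism $\omega\mapsto\omega^s$ gives $\hat X(s\chi)=\pm\eta(s)^ng^n\omega^{sj}$ with the same sign, where $\eta$ is the Legendre symbol. Therefore, the Fourier transform of $R_s-1$ equals

$$\eta(st)^ng^{2n}\omega^j\ \text{ if } v\ne0\ ,\qquad 0\ \text{ if } v=0\ . \tag{2}$$

Hence $\kappa=\eta(-st)^n(R_s-1)$ does not depend on $s$.

By planarity, the sum $a+b$ determines the pair $\{a,b\}$. So $R_{1/2}$ equals $1$ on $X$, and $0$ or $2$ elsewhere. This gives the values of $\kappa$ and the first claim in (i). A point of $X$ has only its trivial representation, and the second claim follows. Finally, (ii) follows from (2) and Parseval's identity. □

The next lemma shows that it suffices to find a quadratic function on a small proportion of the points.

**Lemma 2.** *For every $\delta>0$ and all sufficiently large $p$, depending only on $\delta$, a planar function $F$ that agrees with a quadratic function $Q$ on at least $\delta N$ points is equal to $Q$.*

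*Proof.* Let $S=\{x\mid F(x)=Q(x)\}$. Below, $\delta$ is fixed and $p\to\infty$. Let $B$ be the symmetric bilinear map with $B(x,x)=Q(x)$.

First, $Q$ is planar. Suppose $B(u,v)=0$ with $u,v\ne0$. By the Cauchy–Schwarz inequality, applied twice, at least $\delta^4Np^2$ triples $(x,\alpha,\beta)\in V\times\mathrm{GF}(p)^2$ satisfy

$$x,\ x+\alpha u,\ x+\beta v,\ x+\alpha u+\beta v\in S\ .$$

One of them has $\alpha\beta\ne0$. Then $F(\cdot+\alpha u)-F(\cdot)$ takes the same value at $x$ and $x+\beta v$, a contradiction.

Put $\kappa_0(y)=|Q^{-1}(y)|-1$. Since $Q$ is planar and even, $\kappa_0$ vanishes at $0$ and equals $\pm1$ elsewhere. Since $Q(u)-Q(u')=B(u-u',u+u')$, we also have

$$\sum_y\kappa_0(y)\kappa_0(y+e)=-1\quad\text{for } e\ne0\ . \tag{3}$$

Define $\kappa'(m,y)=\kappa_0(Q(m)-y)$. We claim that $\kappa=\kappa'$ outside $o(N^2)$ points.

For a line $\ell=m+\mathrm{GF}(p)u$, the graph of $Q$ over $\ell$ is a parabola in the affine plane

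$$\Pi_\ell=\{(m',Q(m')-\theta Q(u))\mid m'\in\ell,\ \theta\in\mathrm{GF}(p)\}\ .$$

If $a$ and $b$ are the points of the parabola above $m+\alpha u$ and $m+\beta u$, then $sa+tb$ has $\theta=-st(\alpha-\beta)^2$. By Lemma 1, $\kappa=1$ at every point of $\Pi_\ell$ for which $\theta$ is a nonzero square and which lies on a chord with both ends above $S$.

By Chebyshev's inequality, all but a fraction $O(1/p)$ of the lines $\ell$ contain at least $\delta p/2$ points of $S$. By the second moment, any $L$ distinct lines in a plane of order $p$ miss at most $p^3/L$ points. So for these $\ell$ the chords miss only $O(p)$ points of $\Pi_\ell$. It follows that $\kappa(m,Q(m)-Q(u))=1$ for all but $o(N^2)$ pairs $(m,u)$. That is, $\kappa=1$ at all but $o(N^2)$ of the points where $\kappa'=1$. Both functions take each of the values $\pm1$ exactly $(N^2-N)/2$ times, and the claim follows.

Now take $x\in S$, $x'\notin S$ and an admissible $s$. Put $e=F(x')-Q(x')\ne0$ and $z=s(x,F(x))+t(x',F(x'))$. Then

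$$\kappa(z)=1\quad\text{and}\quad\kappa'(z)=\kappa_0\big(Q(x-x')+e/s\big)\ .$$

For fixed $x'$, the Cauchy–Schwarz inequality and (3) show that the sum of $\kappa'(z)$ over $x$ and $s$ is at most $N\sqrt{2h}$. For fixed $s$, each $z$ arises at most twice. Summing over $x,x',s$ and using the claim, we obtain

$$h|S|(N-|S|)\le N^2\sqrt{2h}+o(hN^2)\ .$$

Thus, $N-|S|=o(N)$.

Finally, let $X'$ be the graph of $Q$ and suppose that $z\in X\setminus X'$. For $N-1$ points $a\in X'$ we can write $z-a=b-c$ with $b,c\in X'$. If $a,b,c\in X$ then planarity of $F$ gives $z=b$, which is false. So one of the three points lies in $X'\setminus X$. By planarity of $Q$, a given point occurs at most once as $a$, at most once as $b$ and at most twice as $c$. Hence $N-1\le4(N-|S|)$, a contradiction. □

## 3 Coverings That Split over the Secants

In this section, $V=U=\mathbb C^r$ and $G=V\times U$. The word "general" refers to a dense Zariski open set. The group $\mathbb C^*$ acts on $G$ by $c*(x,y)=(cx,c^2y)$.

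Let $W$ be a smooth irreducible affine variety of dimension $r-1$ with a morphism $w\mapsto z_w$ to $G$. Put $Y=\mathbb C^*\times W$. For $a=(c,w)\in Y$, write

$$z_a=(x_a,y_a)=c*z_w\ .$$

Assume that both $a\mapsto x_a$ and $a\mapsto y_a$ are dominant. After shrinking $W$, they are étale. Near $a$ we can then write $y=f_a(x)$, where $f_a$ is holomorphic and homogeneous of degree two. Its Jacobian matrix $J_a$ at $x_a$ is invertible, and $J_{(c,w)}=cJ_{(1,w)}$. In particular, $J_a-J_b$ is invertible if $a\ne b$ have the same $w$, and therefore also for general $(a,b)$.

Let $C$ be a smooth irreducible affine curve with regular functions $s$ and $\mu$ such that $s$ is nonconstant and $\mu^2=-st$. Adding points to $C$, we may assume that $s:C\to\mathbb C$ is finite. Define

$$\Omega=Y\times Y\times C\ ,\qquad\Psi(a,b,\gamma)=sz_a+tz_b\ ,\qquad\text{where } s=s(\gamma)\ .$$

Let $\nu:\hat G\to G$ be the normalization of $G$ in the algebraic closure of $\mathbb C(G)$ in $\mathbb C(\Omega)$. Then $\nu$ is finite, $\Psi$ lifts to $\hat\Psi:\Omega\to\hat G$, and the action of $\mathbb C^*$ lifts to $\hat G$. By purity, the branch locus of $\nu$ is the zero set of a squarefree polynomial $P(x,y)$, possibly constant. Call a point of $\hat G$ *unramified* if $\nu$ is a local isomorphism there.

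**Lemma 3.** *(i) If $st\ne0$ and $J_a-J_b$ is invertible, then $\hat\Psi(a,b,\gamma)$ is unramified.*

*(ii) For general $(a,b)$, as $\gamma$ tends to any point at infinity of $C$, the point $s^{-1}*\hat\Psi(a,b,\gamma)$ tends to an unramified point.*

*Proof.* For fixed $\gamma$, the map $\Psi$ has Jacobian determinant $\pm(st)^r\det(J_a-J_b)$. So under the conditions of (i), $\nu$ has a local holomorphic section through $\hat\Psi(a,b,\gamma)$. A normal variety is locally irreducible, and (i) follows.

The point $s^{-1}*\Psi(a,b,\gamma)$ is regular at the points at infinity of $C$, with value $(x_a-x_b,0)$. Since $\nu$ is finite and $Y$ is smooth, each limit in (ii) exists and is a morphism from $Y\times Y$ to $\hat G$. It is therefore enough to find one pair $(a,b)$ for which all the limits are unramified.

Take $a=(\alpha,w)$ and $b=(\beta,w)$ with $\alpha\ne\beta$, and put $m=s\alpha+t\beta$ and $u=\mu(\alpha-\beta)$. Writing $z_w=(\xi,\zeta)$, we have

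$$\Psi(a,b,\gamma)=\big(m\xi,\ (m^2-u^2)\zeta\big)\ .$$

Conversely, fix $m$ and $u\neq0$. Then $\alpha=m+tu/\mu$ and $\beta=m-su/\mu$ are defined, distinct and nonzero for all but finitely many $\gamma$. The resulting points $\hat\Psi(a,b,\gamma)$ lie in one fibre of $\nu$ and depend continuously on $\gamma$. Hence they all equal one point $\vartheta(m,u)$.

The map $\vartheta$ is continuous on $\{u\ne0\}$ and satisfies $\vartheta(cm,cu)=c*\vartheta(m,u)$. Its values are unramified by (i). Now fix $\alpha\ne\beta$ and let $s\to\infty$. Then

$$s^{-1}*\hat\Psi(a,b,\gamma)=\vartheta(m/s,u/s)\longrightarrow\vartheta\big(\alpha-\beta,\pm(\alpha-\beta)\big)\ ,$$

which is unramified. □

Lemma 3 allows a secant to be bent into a parabola in any direction of $U$ without losing its lift.

**Lemma 4.** *For general $(a,b)$ and all sufficiently small $y\in U$, the map*

$$\gamma\longmapsto z_y(s)=sz_a+tz_b+st\,(0,y)$$

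*lifts to a holomorphic map from $C$ to $\hat G$.*

*Proof.* Near a point at infinity of $C$, let $\sigma$ be the local inverse of $\nu$ at the limit point given by Lemma 3 (ii). Note that

$$s^{-1}*z_y(s)=s^{-1}*z_0(s)+(0,ty/s)\ .$$

So there is $\varrho>1$ such that, for small $y$, the expression $s*\sigma(s^{-1}*z_y(s))$ defines a lift on $|s|\ge\varrho$.

For $|s|\le\varrho+1$, consider the following equation in $\varepsilon\in V$:

$$\frac{f_a(x_a+t\varepsilon)-y_a}{t}+\frac{f_b(x_b-s\varepsilon)-y_b}{s}=y\ .$$

The left-hand side is holomorphic in $s$ and small $\varepsilon$, also at $s=0$ and $s=1$. It vanishes at $\varepsilon=0$ and has differential $J_a-J_b$ there. So for small $y$ there is a holomorphic solution $\varepsilon(s,y)$ with $\varepsilon(s,0)=0$. Let $a'$ and $b'$ be the points near $a$ and $b$ above $x_a+t\varepsilon$ and $x_b-s\varepsilon$. Then $\Psi(a',b',\gamma)=z_y(s)$, so $\hat\Psi(a',b',\gamma)$ is a lift.

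As $y\to0$, both lifts converge uniformly to $\hat\Psi(a,b,\gamma)$ on the compact set $\varrho\le|s|\le\varrho+1$. These points are unramified by Lemma 3 (i). Hence the two lifts agree there for small $y$. □

**Proposition 1.** *Either there is a quadratic map $Q$ with $y_a=Q(x_a)$ for all $a\in Y$, or there is a nonzero $e\in U$ such that $P(x,y+ce)=P(x,y)$ for all $c\in\mathbb C$.*

*Proof.* First, we show that the general fibre $\hat G_x$ of $\hat G\to V$ is irreducible. Let $\hat V$ be the normalization of $V$ in the algebraic closure of $\mathbb C(V)$ in $\mathbb C(\Omega)$. The map $Y\to V$ is a finite étale covering outside some proper closed set $Z$. Fix $\gamma$ with $st\ne0$. For every $b$, the map $a\mapsto sx_a+tx_b$ factors through $\hat V$. So $\hat V\to V$ is unramified outside $sZ+tx_b$. These sets have no point in common as $b$ varies. Since $V$ is simply connected, $\hat V=V$, which proves the assertion. For general $x$, the fibre $\hat G_x$ is also normal, and its branch locus over $U$ is defined by the squarefree polynomial $P(x,\cdot)$.

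Fix general $(a,b)$ and write $z_0(s)=(x(s),\ell(s))$. Pull $\nu$ back under $(\gamma,y)\mapsto z_y(s)$ to the open subset of $C\times U$ where $st\,P(z_y(s))\ne0$. The resulting étale covering $\hat O$ is irreducible, since its fibre over a general $\gamma$ is open in $\hat G_{x(s)}$.

Let $A$ be the normalization of $U$ in the algebraic closure of $\mathbb C(U)$ in $\mathbb C(\hat O)$. For general $y$, every component of the fibre of $\hat O$ over $y$ has degree $[\mathbb C(\hat O):\mathbb C(C\times A)]$ over $C$. By Lemma 4, this degree is one. Hence, for general $\gamma$, the affine map $y\mapsto\ell(s)+st\,y$ identifies the covering $A\to U$ with $\hat G_{x(s)}\to U$. Comparing branch loci, we obtain

$$P\big(x(s),\ell(s)+st\,y\big)=\lambda(s)P_{ab}(y) \tag{4}$$

for all but finitely many $s$. Here $\lambda(s)\neq0$, and the polynomial $P_{ab}$ does not depend on $s$.

Let $l$ be the degree of $P$ in $y$. By (4), the part of $P$ of degree $l$ in $y$ is constant, up to a scalar, along a general line of $V$. So this part has the form $D(x)H(y)$. Normalize $P_{ab}$ to have leading form $H$. Then $\lambda(s)=D(x(s))(st)^l$, and (4) becomes

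$$P(x(s),y)=D(x(s))\,(st)^lP_{ab}\!\left(\frac{y-\ell(s)}{st}\right).$$

Letting $s\to1$ gives

$$P(x_a,y)=D(x_a)H(y-y_a)\ . \tag{5}$$

This holds for general $a$, and hence for all $a\in Y$.

The set of $e$ with $H(y+e)=H(y)$ is a linear subspace of $U$. If it is nonzero, then (5) gives the second alternative. Suppose it is zero. Take general $a$ and $b$ in a small ball on which $Y$ is the graph of a holomorphic map $f$. Substituting (5) into (4), we find

$$H\!\left(y+\frac{\ell(s)-f(x(s))}{st}\right)=P_{ab}(y)$$

for $0<s<1$. Therefore, $(\ell(s)-f(x(s)))/(st)$ does not depend on $s$. So $f$ has degree at most two on a dense set of segments, and its third derivatives vanish. Being homogeneous, $f$ is a quadratic map $Q$. Since $Y$ is irreducible, $y_a=Q(x_a)$ everywhere. □

## 4 Classifying Planar Functions of Bounded Complexity

We now return to finite fields. A *formula* is a first-order formula in the language of rings, and every parameter in it counts as one symbol.

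**Theorem 2.** *For any positive integers $r$ and $M$ there is $p_0$ with the following property. Let $p>p_0$ and $q=p^k$, and let $F=(F_1,\dots,F_r)$ be a homogeneous planar function on $\mathrm{GF}(q)^r$. Assume one of the following.*

*(i) The graph of $F$ is defined by a formula of length at most $M$ with parameters in $\mathrm{GF}(q)$.*

*(ii) $q=p$, and there are nonzero polynomials $\Phi_1,\dots,\Phi_r$ over $\mathrm{GF}(p)$, in $r+1$ variables and of degree at most $M$, such that at least $p^r/M$ points $x$ satisfy $\Phi_i(x,F_i(x))=0$ for all $i$.*

*Then $F$ is quadratic.*

The proof occupies Sections 4.1 and 4.2. Suppose there is a sequence of counterexamples with $p\to\infty$, all falling under the same case. Let $K$ be a nonprincipal ultraproduct of their fields $\mathrm{GF}(q)$. It has characteristic zero and the cardinality of the continuum, so we may regard it as a subfield of $\mathbb C$. We keep the symbols $F$, $X$ and $\kappa$ for the ultraproducts. "Definable" means definable in the field $K$ with parameters. We use three known facts.

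**(A)** For a geometrically irreducible $K$-variety $Z$, the normalized counting measures give a probability measure on $Z(K)$ (the Loeb measure), for which Fubini's theorem holds. The Lang–Weil estimates [16] give the following. Proper closed subsets are null. Call a dominant morphism *connected* if its generic fibre is geometrically irreducible. Such a morphism $\pi$ preserves the measure, and the conditional expectation $\mathbb E[\,\cdot\mid\pi]$ is the average over its fibres. After shrinking, any dominant morphism is a connected one followed by a finite one. The image measure then has a bounded definable density, namely the number of $K$-points in the fibre of the finite morphism.

**(B)** By Chatzidakis, van den Dries and Macintyre [17], every definable set is a finite union of images of sets $Z(K)$ under morphisms with finite fibres. In particular, suppose a definable set $E$ is Zariski dense in a geometrically irreducible variety $Z'$. Then there is a dominant, generically finite morphism $Z\to Z'$, with $Z$ geometrically irreducible, that maps $Z(K)$ into $E$. Also, in a definable family of subsets of $K$, the finite members have bounded size and the infinite members have positive measure.

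**(C)** By Tao's algebraic regularity lemma [15, Lemma 5], for every definable $E\subset Z(K)\times Z'(K)$ there are finite definable partitions of $Z(K)$ and $Z'(K)$ with the following property. For each pair of parts there is a constant $\delta$ such that, for all measurable subsets $A$ and $A'$ of these parts, the measure of $E\cap(A\times A')$ is $\delta$ times the measure of $A\times A'$.

In each case we shall construct geometrically irreducible $W$ and $C$ over $K$, as in Section 3, and a set $S_0\subset W(K)$ of positive measure with $z_w\in X$ for $w\in S_0$. The variety $W$ will map dominantly to the hyperplane $x_1=1$, so $a\mapsto x_a$ is dominant.

By homogeneity, $z_a\in X$ for all $a$ in $S=K^*\times S_0$. An even planar function takes every value at most twice. So the values $y_a$ with $a\in S$ form a set of positive measure, and $a\mapsto y_a$ is dominant too. Thus, Section 3 applies.

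**Proposition 2.** *Suppose that*

$$\kappa(\Psi(a,b,\gamma))=1\quad\text{for almost all }(a,b,\gamma)\in\Omega(K)\ . \tag{6}$$

*Then there is a quadratic map $Q$ over $K$ with $y_a=Q(x_a)$ on $Y$.*

*Proof.* The covering $\hat G$ and the polynomial $P$ are defined over $K$, and $\hat\Psi$ is connected. Let $\rho(z)$ be the number of $K$-points of $\hat G$ above $z$. By (A) and (6),

$$\int_{G(K)}\kappa\rho=1\ .$$

Suppose that the second alternative of Proposition 1 holds. It is a linear condition on $e$ with coefficients in $K$, so we may take $e\in K^r$. The complement of the branch locus is then a product $G_0\times\mathbb A^1$, with second factor in the direction $(0,e)$. In characteristic zero, every finite étale covering of $G_0\times\mathbb A^1$ is pulled back from $G_0$. So, outside the branch locus, $\rho$ is constant on the lines in this direction.

By Lemma 1 (ii), the average of $\kappa$ over these lines has mean square at most $1/q$ in each finite field. It therefore vanishes almost everywhere on $G(K)$. This gives $\int\kappa\rho=0$, a contradiction.

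Hence the first alternative holds. The map $Q$ is defined over $K$, since $Y(K)$ is Zariski dense. □

Once $y_a=Q(x_a)$ on $Y$, the functions $F$ and $Q$ agree on the set $\{x_a\mid a\in S\}$, which has positive measure. By Lemma 2, almost all of our counterexamples are then quadratic, which is absurd. It remains to construct $W$ and $C$ and to establish (6).

### 4.1 Case of a Definable Function

Assume (i). The set of points of $X$ with $x_1=1$ is definable and projects bijectively onto the hyperplane $x_1=1$. By (B), there is a geometrically irreducible $W$ of dimension $r-1$ that dominates this hyperplane and has $z_w\in X$ for all $w\in W(K)$. Take $S_0=W(K)$.

The function $\kappa$ equals $\pm(R_{1/2}-1)$, so it is definable. Consider the set of pairs $(s,\mu)\in K^2$ with $\mu^2=-st\ne0$ such that $\kappa(sa+tb)=1$ for all distinct $a,b\in X$. This set is definable. It is infinite by Lemma 1 (i), because $p\to\infty$. By (B), it contains the image of $C(K)$ for some geometrically irreducible curve $C$ on which $s$ is nonconstant.

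Now (6) holds, since $z_a\ne z_b$ for almost all $(a,b)$. This proves Theorem 2 in case (i).

### 4.2 Case $q=p$ and Algebraic Equations

Assume (ii), and let $C$ be the conic $\mu^2=-st$. Among the points $x$ that satisfy the equations, discard those for which $x_1=0$ or some $\Phi_i(x,\cdot)$ is the zero polynomial. They form a null set. The remaining points have positive measure in some hyperplane $x_1=c\ne0$. By homogeneity we may rescale to $c=1$.

The corresponding points of $X$ lie on a variety with finite fibres over this hyperplane. By the Lang–Weil estimates, one of its geometrically irreducible components $W$, of dimension $r-1$, contains a set $S_0$ of them with positive measure.

Lemma 1 (i) gives $\kappa(\Psi(a,b,\gamma))=1$ almost everywhere on $S\times S\times C(K)$. The difficulty is that $S$ need not be definable. We shall enlarge it to a definable set with the same property.

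**Lemma 5.** *Let $\pi:Z\to A$ and $\sigma:Z\to B$ be dominant morphisms of geometrically irreducible $K$-varieties, with $\pi$ connected. There is a geometrically irreducible $Z^*$ with connected morphisms $\pi_0,\pi_1:Z^*\to A$ such that the following hold.*

*(i) For $\phi\in L^2(B(K))$, the function $\mathbb E[\phi\circ\sigma\mid\pi]$ is a limit in $L^2(A(K))$ of functions $\mathbb E[\psi\circ\pi_1\mid\pi_0]$.*

*(ii) Let $\Gamma\subset A\times A$ be the closure of the image of $(\pi_0,\pi_1)$. At a general point $(a,a')$ of $\Gamma$, the tangent space contains $(v,0)$ for every $v\in d\pi(\ker d\sigma_z)$, where $z$ is any general point of $\pi^{-1}(a)$.*

*Proof.* Replacing $B$ by a finite covering, we may assume that $\sigma$ is connected. After shrinking, both maps are smooth and surjective, with geometrically irreducible fibres.

Let $Z_j$ be the variety of chains $(z_1,z_1',\dots,z_j,z_j')$ with $\sigma(z_i)=\sigma(z_i')$ and $\pi(z_i')=\pi(z_{i+1})$. It is geometrically irreducible. Its end maps $\pi_0=\pi(z_1)$ and $\pi_1=\pi(z_j')$ are connected. The closures $\Gamma_j$ of the images of $(\pi_0,\pi_1)$ are irreducible. They increase with $j$, since a link may have $z_i=z_i'$. Choose $j$ with $\Gamma_j=\Gamma_{j+1}$ and put $Z^*=Z_j$.

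Let $L\phi=\mathbb E[\phi\circ\sigma\mid\pi]$. By (A), the operator $\psi\mapsto\mathbb E[\psi\circ\pi_1\mid\pi_0]$ equals $(LL^*)^j$. It is self-adjoint and has the same kernel as $L^*$. So its image and the image of $L$ have the same closure. This is (i).

For (ii), put a link $(z',z)$ with $\pi(z)=a$ in front of a chain from $a$ to $a'$. This shows that $(\pi(z'),a')\in\Gamma$ whenever $\sigma(z')=\sigma(z)$. Now differentiate at $z'=z$. □

**Proposition 3.** *There is a dominant, generically finite morphism $W'\to W$, with $W'$ geometrically irreducible, such that (6) holds with $W'$ in place of $W$.*

*Proof.* Let $\varphi(a,b)$ be the measure of the set of $\gamma\in C(K)$ with $\kappa(\Psi(a,b,\gamma))\ne1$. Then $\varphi=0$ almost everywhere on $S\times S$. We first show that there is a finite definable partition of $Y(K)$ such that, for every bounded measurable $\tau$, the function

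$$a\longmapsto\int\varphi(a,b)\tau(b)\,db \tag{7}$$

is almost everywhere constant on each part.

Apply Lemma 5 to the projection $\Omega\to Y\times Y$ and to $\Psi$, obtaining $Z^*$, $\pi_0$, $\pi_1$ and $\Gamma$. Identify the tangent spaces of $Y$ with $V$. For general $(a,b)$, write

$$z_a-z_b=(v_1,J_av_1)+(v_2,J_bv_2)\ .$$

The kernel of $d\Psi$ projects to the line spanned by $(v_1/s,v_2/t)$. As $s$ varies, these lines span a space containing $(v_1,0)$. So at a general point of $\Gamma$ there is a tangent vector that moves $a$ in the direction $v_1$ and fixes $b$ and the second pair. By generic smoothness, it lifts to $Z^*$.

For fixed $a$, the vectors $v_1=v_1(a,b)$ span $V$. Indeed,

$$v_1=(J_a-J_b)^{-1}\big(y_a-y_b-J_b(x_a-x_b)\big)\ .$$

Let $f''$ be the second derivative of $f_a$ at $x_a$. Euler's identity gives $f''(x_a,\cdot)=J_a$, so $f''(u,\cdot)$ is invertible for all $u$ near $x_a$. Take $b$ near $a$ with $x_b=x_a-\varepsilon u$. Taylor's formula then gives $v_1/\varepsilon\to u/2$ as $\varepsilon\to0$, and these limits span $V$.

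Now apply Lemma 5 to $Z^*$. Writing $\pi_0=(a,b)$, take the maps $\pi=a$ and $\sigma=(b,\pi_1)$, the latter onto the closure of its image. By the two preceding paragraphs and part (ii) of the lemma, the new variety $\Gamma$ is all of $Y\times Y$. By (A), the new operator in part (i) is therefore an integral operator with a definable kernel. By (C), its image consists of functions that are constant on the parts of one finite definable partition of $Y(K)$. These functions form a closed space $\mathcal D$, being finite-dimensional.

It follows that, for every $\psi\in L^2(Y(K)^2)$, the space $\mathcal D$ contains

$$\mathbb E\big[\tau(b)\,\psi\circ\pi_1\mid a\big]=\int\mathbb E[\psi\circ\pi_1\mid\pi_0](a,b)\,\tau(b)\,db\ .$$

By part (i) of the first application, $\varphi$ is a limit of functions $\mathbb E[\psi\circ\pi_1\mid\pi_0]$. So (7) lies in $\mathcal D$, as claimed.

Take $\tau$ to be the indicator of $S$. Then (7) vanishes almost everywhere on $S$. Hence it vanishes on a definable set $S_1$ containing almost all of $S$. Since $\varphi\ge0$, we get $\varphi=0$ almost everywhere on $S_1\times S$. Repeat the argument with $a$ and $b$ interchanged and with $\tau$ the indicator of $S_1$. This gives a definable $S_2$, containing almost all of $S$, such that $\varphi=0$ almost everywhere on $S_1\times S_2$.

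Let $E$ be the set of $w\in W(K)$ such that $(c,w)\in S_1\cap S_2$ for all but finitely many $c$. By (B) and Fubini's theorem, $E$ is definable and contains almost all of $S_0$. So it is Zariski dense, and (B) provides $W'\to W$ mapping $W'(K)$ into $E$. Almost every point of $K^*\times W'(K)$ maps into $S_1\cap S_2$, and null sets pull back to null sets by (A). This gives (6). □

By Propositions 2 and 3, we have $y_a=Q(x_a)$ on $K^*\times W'$, and therefore on $Y$. This completes the proof of Theorem 2. □

The following corollary covers all exponents of the type that occurs in Theorem 1.

**Corollary 1.** *Fix $r$ and $M$, and let $p$ be sufficiently large. On $\mathrm{GF}(q^r)$, let $F(x)=\sum_{j=1}^Mc_jx^{d_j}$, where $c_j\in\mathrm{GF}(q^r)$ and the positive integers $d_j$ satisfy*

$$d_j\equiv\sum_{i=0}^{r-1}e_{ij}q^i\pmod{q^r-1}\ ,\qquad|e_{ij}|\le M\ ,\qquad\sum_ie_{ij}=2\ .$$

*(i) If $F$ is planar then, as a function, it has the form $\sum_{i\le j}a_{ij}x^{q^i+q^j}$.*

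*(ii) If $q=p$, then every homogeneous planar function that agrees with $F$ on at least $p^r/M$ points is quadratic.*

*Proof.* In coordinates over $\mathrm{GF}(q)$, the map $x\mapsto x^q$ is linear and multiplication is bilinear. Also, $x^{-1}$ is the product of the other conjugates of $x$ divided by its norm. So away from $0$, the function $F$ is a homogeneous rational map whose degree is bounded in terms of $r$ and $M$. Apply Theorem 2. □

Two restrictions separate Theorem 2 from the full conjecture in large characteristic. The first is algebraicity. By case (ii), the homogeneous conjecture in dimension $r$, for large $p$, is now equivalent to the statement that every homogeneous planar function on $\mathrm{GF}(p)^r$ satisfies equations of bounded degree on a positive proportion of its points. The second is homogeneity, which controls the secants at infinity in Lemma 3 (ii). Proposition 1 fails without some such condition. On the hyperbola $(x,y)=(w^2,w^{-2})$, the function $1-xy$ takes the value $\mu^2(w_a/w_b-w_b/w_a)^2$ at $sz_a+tz_b$, so a nontrivial double covering splits over all secants. For nonhomogeneous functions, more of the information in (1) will be needed.
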